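\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Poin}{\mathcal{P}_+^\uparrow}
\newcommand{\SD}{\mathfrak{S}_D}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gX}{\mathfrak{X}}
\newcommand{\gY}{\mathfrak{Y}}
\newcommand{\gZ}{\mathfrak{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Local quantum constraints by a single quotient}
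\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grundling and Lled\'o proved that a net of C*--algebras with local constraints
reduces to a Haag--Kastler net, provided it satisfies three ``weak''
Haag--Kastler axioms. We give a short, self--contained proof of this theorem.
All the local physical algebras are obtained at once from one quotient map,
whose kernel consists of the observables with zero expectation in every Dirac
state. Causality and covariance are read off from this kernel.
As a separate application, we shorten the verification of the weak axioms for
Gupta--Bleuler electromagnetism by averaging over a compact group.
\end{abstract}

\section{Introduction}

The constraints of a gauge field theory are smeared fields, so each
space--time region $\Theta$ carries its own constraints as well as its own field
algebra $\cF(\Theta)$. The T--procedure of Grundling and Hurst \cite{GH} produces
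from these an algebra of observables $\cO(\Theta)$, an ideal $\cD(\Theta)$ of
observables which the constraints set to zero, and a physical algebra
$\cR(\Theta)=\cO(\Theta)/\cD(\Theta)$. One would like the physical algebras to
satisfy the Haag--Kastler axioms \cite{HK}, even if the field algebras do not.
The main theorem of Grundling and Lled\'o \cite[Theorem~3.25]{GL} says that they
do under three conditions, called reduction isotony, weak causality and weak
covariance.

The proof in \cite{GL} takes the quotients first and assembles them afterwards.
It builds embeddings between the $\cR(\Theta)$ and checks Takeda's criterion
\cite{Ta} to get an inductive limit (Lemma~3.6 and Theorem~3.14 there).
It then builds isomorphisms $\cR(\Theta)\to\cR(g\Theta)$ for each Poincar\'e
transformation $g$, checks that they commute with the embeddings, passes to the
limit and verifies the group law (Theorem~3.24). These isomorphisms come from
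a maximality property of $\cD(\Theta)$ (Theorem~2.3(i)), which rests on
\cite[Theorem~2.13]{GH} and on the duality between closed left ideals and states.
Later work on the T--procedure, such as \cite{BG,GR,KRS}, uses the same
kinematics, and we know of no other proof of the theorem.

We assemble first and take the quotient last. The observables already lie in
one C*--algebra, so we can divide the closure of $\bigcup\cO(\Theta)$ by the
closure of $\bigcup\cD(\Theta)$. This ideal is determined by the observables and the
Dirac states, both of which the Poincar\'e group preserves. There is then no limit
to construct and no diagram to check, and neither the maximality property nor
the duality is needed.

Several ingredients are due to others. That the quasi--local physical algebra is
a quotient of the quasi--local observable algebra appears in
\cite[Theorem~6.1]{GL}, where it is deduced from the inductive limit
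construction; here it replaces that construction. Our Lemma~\ref{ideal} contains
the standard facts needed to define $\cR(\Theta)$, and its part (i) is proved as in
\cite[Theorem~2.3(ii)]{GL}. Lemma~\ref{key} is a variant of the correspondence
between Dirac states and states of the physical algebra in
\cite[Theorem~2.20]{GH}. The distance computation in the proof of isotony is the
familiar one for ideals of inductive limits, cf.~\cite[Lemma~3.1]{Br}.

The paper is organised as follows. Section~2 defines the T--procedure and proves
two short lemmas. Section~3 states the weak axioms and proves the theorem.
Section~4, which is not needed for that proof, treats the Gupta--Bleuler model of
\cite{GL}. No result of \cite{GL} or \cite{GH} is assumed anywhere.

\section{Kinematics: Dirac states and the constraint ideal}

We write $[\,\cdot\,]$ for the closed linear span. In Sections~2 and 3 we use
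only the following textbook facts \cite[Sections~3.1 and 3.3]{Mu}.
\begin{itemize}
\item[(a)] The states of a C*--algebra separate its elements, and a state of a
C*--subalgebra containing the identity extends to a state of the whole algebra.
\item[(b)] The quotient of a C*--algebra by a closed two--sided ideal is a
C*--algebra, and an injective *--homomorphism of C*--algebras is isometric.
\end{itemize}

\begin{defi}
Let $\cF$ be a unital C*--algebra and $\cU\subset\cF$ a set of unitaries, the
{\bf constraints}. They are {\bf first class} if $\one\notin{\rm C}^*(\cU-\one)$.
A state $\omega$ of $\cF$ is a {\bf Dirac state} if $\omega(U)=1$ for all
$U\in\cU$, and $\SD(\cF,\cU)$ denotes the set of these. Two sets of constraints
are {\bf equivalent}, $\cU_1\sim\cU_2$, if they have the same Dirac states.
The {\bf T--procedure} associates with $(\cF,\cU)$ the spaces
\[
 \cN:=[\cF(\cU-\one)],\qquad \cD:=\cN\cap\cN^*,\qquad
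 \cO:=\{F\in\cF\mid FD-DF\in\cD\;\;\forall\,D\in\cD\}.
\]
\end{defi}

By (a), equivalence does not depend on the algebra in which we regard the two
sets. From $U^*-\one=-(U-\one)U^*$ we get $\cN^*=[(\cU-\one)\cF]$, and so
$\cU-\one\subset\cD$. A state is a Dirac state iff
$\omega\big((U-\one)^*(U-\one)\big)=0$ for all $U\in\cU$. Hence, by the
Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
 \omega(\cN)=\{0\}\qquad\hbox{for all }\omega\in\SD(\cF,\cU).
\end{equation}

\begin{lem}\label{ideal}
{\rm (i)} $\cO=\{F\in\cF\mid F\cD\cup\cD F\subset\cD\}$. It is a unital
C*--algebra, and $\cD$ is a closed two--sided ideal of it.

\noindent{\rm (ii)} If $\cU$ is first class, then $\one\notin\cD$.
\end{lem}
\begin{proof}
(i) Let $F\in\cO$ and $D\in\cD$. Then $FD\in\cN$ and $DF\in\cN^*$. Their
difference lies in $\cN\cap\cN^*$, so both lie in $\cD$. The other inclusion is
clear. The remaining claims follow because $\cD$ is a closed selfadjoint subspace
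with $\cD\cD\subset\cN\cap\cN^*$.

(ii) The character $\lambda\one+C\mapsto\lambda$ of
$\C\one+{\rm C}^*(\cU-\one)$ extends by (a) to a Dirac state. Now use (\ref{CS}).
\end{proof}

The {\bf physical algebra} is $\cR:=\cO/\cD$. The next lemma identifies an ideal
from the Dirac states alone.

\begin{lem}\label{key}
Let $\cA\subset\cF$ be a C*--subalgebra containing $\one$, and let $\cJ$ be a
closed two--sided ideal of $\cA$ with
$\,\cU-\one\subset\cJ\subset[\cF(\cU-\one)]$. Then
\[
 \cJ=\{A\in\cA\mid\omega(A)=0\;\;\forall\,\omega\in\SD(\cF,\cU)\}.
\]
\end{lem}
\begin{proof}
Dirac states vanish on $\cJ$ by (\ref{CS}). If $A\in\cA\setminus\cJ$, choose a
state of $\cA/\cJ$ which is nonzero on $A+\cJ$, lift it to $\cA$, and extend it to
a state $\omega$ of $\cF$. Then $\omega(A)\neq0$, and $\omega$ is a Dirac state
because it vanishes on $\cJ\supset\cU-\one$.
\end{proof}

\section{Local constraints}

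\subsection{The weak axioms.}

Fix a family $\Gamma$ of bounded open subsets of Minkowski space which is
directed under inclusion, covers $\R^4$, and is preserved by the Poincar\'e group
$\Poin$. Spacelike separation is denoted by $\Theta_1\perp\Theta_2$.
The axioms are numbered as in \cite{GL}.

\begin{defi}
A {\bf net} in a unital C*--algebra $\cF_0$ is a family $\cF(\Theta)$,
$\Theta\in\Gamma$, of C*--subalgebras which contain $\one$, have dense union, and
satisfy
\begin{itemize}
\item[(1)] (Isotony) $\cF(\Theta_1)\subseteq\cF(\Theta_2)$ whenever
$\Theta_1\subseteq\Theta_2$.
\end{itemize}
Thus $\cF_0$ is the inductive limit of the net. The net is a
{\bf Haag--Kastler QFT} if it also satisfies
\begin{itemize}
\item[(2)] (Causality) $\cF(\Theta_1)$ commutes with $\cF(\Theta_2)$ whenever
$\Theta_1\perp\Theta_2$.
\item[(3)] (Covariance) $\alpha_g(\cF(\Theta))=\cF(g\Theta)$ for some action
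$\alpha\colon\Poin\to{\rm Aut}\,\cF_0$.
\end{itemize}
\end{defi}

\begin{defi}\label{weak}
A {\bf system of local constraints} is a net $\Theta\to\cF(\Theta)$ together with
\begin{itemize}
\item[(4)] a first class set of unitaries $\cU(\Theta)\subset\cF(\Theta)$ for
each $\Theta\in\Gamma$.
\end{itemize}
Let $\cN(\Theta)$, $\cD(\Theta)$, $\cO(\Theta)$, $\cR(\Theta)$ be the result of the
T--procedure for $(\cF(\Theta),\cU(\Theta))$. The {\bf weak Haag--Kastler axioms}
are:
\begin{itemize}
\item[(5)] (Reduction isotony) If $\Theta_1\subseteq\Theta_2$, then
$\cO(\Theta_1)\subseteq\cO(\Theta_2)$ and
$\cD(\Theta_1)=\cD(\Theta_2)\cap\cO(\Theta_1)$.
\item[(6)] (Weak causality) If $\Theta_1\perp\Theta_2$, then all commutators of
$\cO(\Theta_1)$ with $\cO(\Theta_2)$ lie in $\cD(\Theta_0)$ for some
$\Theta_0\in\Gamma$ containing $\Theta_1\cup\Theta_2$.
\item[(7)] (Weak covariance) For some action
$\alpha\colon\Poin\to{\rm Aut}\,\cF_0$ we have
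$\alpha_g(\cO(\Theta))=\cO(g\Theta)$ and
$\alpha_g(\cU(\Theta))\sim\cU(g\Theta)$ for all $g$ and $\Theta$.
\end{itemize}
\end{defi}

In \cite{GL}, axiom (4) also requires
$\cU(\Theta_1)=\cU(\Theta_2)\cap\cF(\Theta_1)$ for $\Theta_1\subseteq\Theta_2$.
We have no use for this condition and omit it.

\subsection{The net of physical algebras.}

Assume (5) and define, inside $\cF_0$,
\[
 \cO_0:=\overline{\bigcup_{\Theta}\cO(\Theta)},\qquad
 \cD_0:=\overline{\bigcup_{\Theta}\cD(\Theta)},\qquad
 \cU_0:=\bigcup_{\Theta}\cU(\Theta).
\]
The first two unions are directed, so by Lemma~\ref{ideal} $\cD_0$ is a closed
two--sided ideal of the unital C*--algebra $\cO_0$. Let
$\xi\colon\cO_0\to\cR_0:=\cO_0/\cD_0$ be the quotient map.

\begin{teo}[Grundling--Lled\'o]\label{main}
Let a system of local constraints satisfy {\rm (5), (6)} and {\rm (7)}. Then the
kernel of $\xi$ on $\cO(\Theta)$ is $\cD(\Theta)$, so $\xi$ identifies
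$\cR(\Theta)$ with $\xi(\cO(\Theta))$. With this identification,
$\Theta\to\cR(\Theta)$ is a Haag--Kastler QFT with inductive limit $\cR_0\neq\{0\}$,
and its Poincar\'e action is given by
$\widetilde\alpha_g\circ\xi=\xi\circ\alpha_g$.
\end{teo}
\begin{proof}
{\it Isotony.} Let $A\in\cO(\Theta)$. For $\Theta'\supseteq\Theta$, axiom (5) says
that $A+\cD(\Theta)\mapsto A+\cD(\Theta')$ is an injective *--homomorphism, and so
it is isometric. Therefore
\[
 \|\xi(A)\|=\inf_{\Theta'\supseteq\Theta}\dist\big(A,\cD(\Theta')\big)
           =\dist\big(A,\cD(\Theta)\big).
\]
This gives the kernel, and $\xi(\one)\neq0$ by Lemma~\ref{ideal}(ii). The algebras
$\xi(\cO(\Theta))$ increase with $\Theta$, contain $\xi(\one)$, and have dense
union in $\cR_0$.

{\it Causality.} The commutators in (6) lie in $\cD_0=\ker\xi$.

{\it Covariance.} Since $\cU_0-\one\subset\cD_0\subset[\cF_0(\cU_0-\one)]$,
Lemma~\ref{key} gives
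\begin{equation}\label{kernel}
 \cD_0=\{A\in\cO_0\mid\omega(A)=0\;\;\forall\,\omega\in\SD(\cF_0,\cU_0)\}.
\end{equation}
By (7), each $\alpha_g$ preserves $\cO_0$. It also preserves $\SD(\cF_0,\cU_0)$:
a state $\omega$ which equals $1$ on every $\cU(g\Theta)$ equals $1$ on every
$\alpha_g(\cU(\Theta))$, so $\omega\circ\alpha_g$ is again a Dirac state. By
(\ref{kernel}), each $\alpha_g$ preserves $\cD_0$. Hence $\alpha$ descends to an
action $\widetilde\alpha$ on $\cR_0$, and
$\widetilde\alpha_g\big(\xi(\cO(\Theta))\big)=\xi(\cO(g\Theta))$.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(i)] The inclusions $\cR(\Theta)\subseteq\cR(\Theta')$ are the maps
$A+\cD(\Theta)\mapsto A+\cD(\Theta')$, and $\widetilde\alpha_g$ sends
$A+\cD(\Theta)$ to $\alpha_g(A)+\cD(g\Theta)$. So the net and the action are those
of \cite{GL}.
\item[(ii)] Isotony used only (5), causality only (5) and (6), and covariance only
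(5) and (7). This recovers the finer statements of
\cite[Theorems~3.14 and 3.24]{GL}, apart from the assertion that (7) alone gives
isomorphisms $\cR(\Theta)\to\cR(g\Theta)$. For that, apply Lemma~\ref{key} in
$\cF_0$ with $\cA=\cO(\Theta)$ and $\cJ=\cD(\Theta)$. It describes $\cD(\Theta)$
by $\cO(\Theta)$ and $\SD(\cF_0,\cU(\Theta))$, so (7) yields
$\alpha_g(\cD(\Theta))=\cD(g\Theta)$.
\end{itemize}
\end{rem}

\section{Example: Gupta--Bleuler electromagnetism}

The model of this section is that of \cite[Section~5.2]{GL}, which develops
\cite{G}. The work in verifying the weak axioms lies in computing $\cO(\Theta)$.
In \cite[Theorem~5.5]{GL} this is done by following the coefficients of
approximating sequences, and reduction isotony then takes a further argument with
tensor products and extensions of states. We keep from \cite{GL} the use of the
central state. The rest is replaced by the standard spectral projections of a
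compact group action, together with Lemma~\ref{key}.

\subsection{The local constraint system.}

Let $C_+$ be the boundary of the forward light cone in momentum space, and let
$\gY$ be the space of restrictions to $C_+$ of $\C^4$--valued Schwartz functions.
Put
\[
 \langle f,k\rangle:=\int_{C_+}\overline{f_\mu(p)}\,k^\mu(p)\,\frac{d^3p}{p_0},
 \qquad B(f,k):=2\pi\,{\rm Im}\langle f,k\rangle .
\]
A hat denotes the Fourier transform, with kernel $(2\pi)^{-2}e^{-ip\cdot x}$,
restricted to $C_+$. Let
$\gX(\Theta):=\{\widehat\varphi\mid\varphi\in C_c^\infty(\Theta,\R^4)\}$.
On real test functions, $B$ is a constant multiple of the smeared Pauli--Jordan
distribution ${\rm sgn}(x_0)\,\delta(x\cdot x)$. Hence
\begin{equation}\label{PJ}
 B\big(\gX(\Theta_1),\gX(\Theta_2)\big)=0\qquad\hbox{if }\Theta_1\perp\Theta_2 .
\end{equation}

Let $\gp:=\{f\in\gY\mid p_\mu f^\mu(p)=0\hbox{ on }C_+\}$. For a real Schwartz
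function $h$, define the {\it gradient} $dh\in\gY$ by
$(dh)_\mu(p):=ip_\mu\widehat h(p)$. Then
\begin{equation}\label{null}
 dh\in\gp\qquad\hbox{and}\qquad\langle dh,\gp\rangle=0 .
\end{equation}
The gauge transformations are
\[
 T_h^t f:=f-i\pi t\,\langle dh,f\rangle\,dh,\qquad t\in\R .
\]
The operator $f\mapsto\langle dh,f\rangle\,dh$ is symmetric for
$\langle\cdot,\cdot\rangle$, maps $\gY$ into $\gp$, and vanishes on $\gp$. So the
$T^t_h$ are commuting one--parameter groups preserving
$\langle\cdot,\cdot\rangle$. The discrete group $\cG$ which they generate fixes
$\gp$ pointwise and acts trivially on $\gY/\gp$.

Let $\cW$ be the CCR--algebra, i.e.\ the universal C*--algebra generated by
unitaries $\delta_f$, $f\in\gY$, with
$\delta_f\delta_k=e^{iB(f,k)/2}\delta_{f+k}$. Let $\cF_e$ be its crossed product by
$\cG$, with unitaries $U_\gamma$ satisfying
$U_\gamma\delta_fU_\gamma^*=\delta_{\gamma f}$. The local system is
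\[
 \cU(\Theta):=\{U_{T^1_h}\mid h\in C_c^\infty(\Theta,\R)\},\qquad
 \cF(\Theta):={\rm C}^*\big(\delta_{\gX(\Theta)}\cup\cU(\Theta)\big)\subset\cF_e ,
\]
and $\cF_0$ is the closure of the union of the $\cF(\Theta)$.

Let $\cG(\Theta)$ be the group generated by the $T_h^t$ with
$h\in C_c^\infty(\Theta,\R)$. Since $T^1_{sh}=T_h^{s^2}$, the set $\cU(\Theta)$
generates the group $U_{\cG(\Theta)}$. Let $\gZ(\Theta)$ be the additive group
generated by $\cG(\Theta)\gX(\Theta)$. It is a real vector space, and each of its
elements is the sum of an element of $\gX(\Theta)$ and a complex linear combination
of gradients. The defining relations of $\cF_e$ give
\begin{equation}\label{span}
 \cF(\Theta)=[\delta_{\gZ(\Theta)}\,U_{\cG(\Theta)}] .
\end{equation}
Finally, put $\gp(\Theta):=\gp\cap\gZ(\Theta)$ and
$\cW(\Theta):={\rm C}^*(\delta_{\gp(\Theta)})\subset\cW$.

\subsection{The local observables.}

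Represent $\cF_e$ on $\ell^2(\gY)$, with standard basis $(e_k)$, by
\[
 \pi(\delta_f)e_k:=e^{iB(f,k)/2}e_{f+k},\qquad
 \pi(U_\gamma)e_k:=e_{\gamma k},\qquad\hbox{and put }\;\Omega:=e_0 .
\]
Every $\pi(U_\gamma)$ fixes $\Omega$, so $\pi(\cN(\Theta))\Omega=\{0\}$.

\begin{lem}\label{orbit}
{\rm (i)} If $a\in\cW$ and $\pi(a)\Omega=0$, then $a=0$. In particular
$\cW\cap\cD(\Theta)=\{0\}$, and $\cU(\Theta)$ is first class.

\noindent{\rm (ii)} Each $f\in\gZ(\Theta)\setminus\gp$ has an infinite
$\cG(\Theta)$--orbit.
\end{lem}
\begin{proof}
(i) The characters $\chi$ of the discrete group $\gY$ form a compact group, which
acts on $\cW$ by $\delta_f\mapsto\chi(f)\delta_f$. The Haar average of $b\in\cW$ is
$(\Omega,\pi(b)\Omega)\one$, as one sees on the $\delta_f$. The average of $a^*a$
can vanish only if $a=0$. The last claim follows from
$\one\notin\cD(\Theta)\supset{\rm C}^*(\cU(\Theta)-\one)$.

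(ii) Up to gradients, $f=\widehat\varphi$ with $\varphi\in C_c^\infty(\Theta,\R^4)$.
Take $h:=\partial_\mu\varphi^\mu\in C_c^\infty(\Theta,\R)$. Then
$\widehat h=ip_\mu f^\mu$, which is continuous and not identically zero on $C_+$.
So $\langle dh,f\rangle=-\int_{C_+}|\widehat h|^2\,d^3p/p_0\neq0$, and
$t\mapsto T_h^tf$ is injective.
\end{proof}

\begin{teo}\label{obs}
$\cO(\Theta)=\cW(\Theta)+\cD(\Theta)$, and the sum is direct. Hence
$\cR(\Theta)\cong\cW(\Theta)$.
\end{teo}
\begin{proof}
Directness is Lemma~\ref{orbit}(i). For $k\in\gp(\Theta)$, the unitary $\delta_k$
commutes with $U_{\cG(\Theta)}$. Multiplication by it on either side therefore
preserves $\cN(\Theta)$ and $\cN(\Theta)^*$, and so $\delta_k\in\cO(\Theta)$.
The sum of a C*--subalgebra and a closed two--sided ideal is a C*--subalgebra
\cite[Section~3.1]{Mu}. Thus $\cM:=\cW(\Theta)+\cD(\Theta)$ is a C*--subalgebra of
$\cO(\Theta)$. It contains $\cU(\Theta)$, hence $U_{\cG(\Theta)}$.

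For the reverse inclusion, let $K$ be the compact character group of the discrete
group $\gY/\gp$. As $\cG$ acts trivially on $\gY/\gp$, the formula
$\kappa_\chi(\delta_fU_\gamma):=\chi(f+\gp)\,\delta_fU_\gamma$ defines a pointwise
norm continuous action of $K$ on $\cF_e$. It preserves $\cF(\Theta)$ and fixes the
constraints, so it preserves $\cO(\Theta)$. The same is then true of the projections
\[
 P_c(A):=\int_K\overline{\chi(c)}\,\kappa_\chi(A)\,d\chi,\qquad c\in\gY/\gp .
\]
Every $A$ lies in the closed span of its components $P_c(A)$. Indeed, if a bounded
functional $\phi$ annihilates them, then the continuous function
$\chi\mapsto\phi(\kappa_\chi(A))$ has no nonzero Fourier coefficient, and so
$\phi(A)=0$. It therefore suffices to prove $A\in\cM$ when
$0\neq A=P_c(A)\in\cO(\Theta)$.

Now $P_c$ fixes $\delta_fU_\gamma$ if $f\in c$, and annihilates it otherwise. By
(\ref{span}) there is thus an $f\in c\cap\gZ(\Theta)$, and $A\in\delta_f\cM$.
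If $f\in\gp$ we are done. If not, write $A=\delta_fa+\delta_fD$ with
$a\in\cW(\Theta)$ and $D\in\cD(\Theta)$, and note that $\delta_fD\in\cN(\Theta)$.
The vector
\[
 \pi(A)\Omega=\pi(\delta_fa)\Omega\in\ell^2(\gY)
\]
is supported in $f+\gp(\Theta)\subset\gZ(\Theta)\setminus\gp$. It is
$\cG(\Theta)$--invariant, because $(U-\one)A\in\cD(\Theta)$ for
$U\in\cU(\Theta)$. A square summable function which is constant on an infinite
orbit vanishes there, so this vector is zero by Lemma~\ref{orbit}(ii).
By Lemma~\ref{orbit}(i), $\delta_fa=0$. Thus $A\in\cO(\Theta)\cap\cN(\Theta)$, and
(\ref{CS}) with Lemma~\ref{key} gives $A\in\cD(\Theta)$.
\end{proof}

\subsection{Reduction isotony, weak causality and weak covariance.}

We can now prove \cite[Theorem~5.11]{GL}.

\begin{teo}
The system $\Theta\to(\cF(\Theta),\cU(\Theta))$ satisfies {\rm (5), (6)} and
{\rm (7)}. Consequently $\Theta\to\cR(\Theta)$ is a Haag--Kastler QFT.
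\end{teo}
\begin{proof}
(5) By their definitions $\cW(\Theta)$ and $\cD(\Theta)$ increase with $\Theta$,
and by Theorem~\ref{obs} so does $\cO(\Theta)$. Let $\Theta_1\subseteq\Theta_2$,
$a\in\cW(\Theta_1)$ and $D\in\cD(\Theta_1)$. If $a+D\in\cD(\Theta_2)$, then
$a\in\cW\cap\cD(\Theta_2)=\{0\}$.

(6) Let $\Theta_1\perp\Theta_2$ and $f_j\in\gp(\Theta_j)$. Subtracting complex
combinations of gradients, we obtain $x_j\in\gX(\Theta_j)\cap\gp$, and
$B(f_1,f_2)=B(x_1,x_2)=0$ by (\ref{null}) and (\ref{PJ}). So $\cW(\Theta_1)$
commutes with $\cW(\Theta_2)$. For any $\Theta_0\supseteq\Theta_1\cup\Theta_2$ in
$\Gamma$, it follows from Theorem~\ref{obs} that $\cO(\Theta_1)$ and
$\cO(\Theta_2)$ commute modulo the ideal $\cD(\Theta_0)$ of $\cO(\Theta_0)$.

(7) Here we follow \cite[Section~5.4]{GL}. For $g=(\Lambda,a)\in\Poin$ put
$(V_gf)(p):=e^{-ip\cdot a}\Lambda f(\Lambda^{-1}p)$. This representation preserves
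$\langle\cdot,\cdot\rangle$, maps $\gX(\Theta)$ onto $\gX(g\Theta)$, and sends $dh$
to $d(h\circ g^{-1})$. Hence $V_gT_h^tV_g^{-1}=T^t_{h\circ g^{-1}}$, and
\[
 \alpha_g(\delta_f):=\delta_{V_gf},\qquad
 \alpha_g(U_\gamma):=U_{V_g\gamma V_g^{-1}}
\]
defines an action on $\cF_e$. It carries the pair $(\cF(\Theta),\cU(\Theta))$ onto
$(\cF(g\Theta),\cU(g\Theta))$. So it preserves $\cF_0$ and carries $\cO(\Theta)$
onto $\cO(g\Theta)$.

The last claim is Theorem~\ref{main}.
\end{proof}

\section{Conclusions}

The weak Haag--Kastler axioms are statements about one ideal $\cD_0$ of one
C*--algebra $\cO_0$. Reduction isotony makes $\cD_0$ meet each $\cO(\Theta)$ in
$\cD(\Theta)$, weak causality puts the spacelike commutators into $\cD_0$, and weak
covariance makes $\cD_0$ invariant. The theorem of Grundling and Lled\'o follows on
dividing by this ideal. For the Gupta--Bleuler model we treated the constraining
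by the gauge transformations. The second stage of constraining and the spectral
condition studied in \cite{GL} are separate results, which we have not considered.

\end{document}
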